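\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=170mm,lines=46]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ub}{\underline b}
\newcommand{\ob}{\overline b}
\newcommand{\intRN}{\int_{\R^N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
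\newcommand{\Step}[2]{\par\smallskip\noindent\textbf{Step #1:} \textsl{#2}\par\smallskip\noindent}

\title{The mass of the ground states determines the nonlinearity:\\
rigidity for nonlinear Schr\"odinger equations in dimension $N\geq2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $N\geq2$ we consider the ground states of
\[ -\Delta u+\mu u=g(u)\quad\text{in }\R^N \]
and ask whether their mass, as a function of the frequency $\mu$, determines $g$.
Let $g_0$ be a smooth nonlinearity which behaves like a Sobolev subcritical power at the
origin, has $g_0(s)/s$ increasing, and has unique nondegenerate ground states.
We prove that any continuous subcritical $g$ with the same leading term at the origin and
the same mass curve coincides with $g_0$ on the range of the ground states.

In particular, if $g(s)\sim s^{1+4/N}$ at the origin and the mass does not depend on $\mu$,
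then $g(s)=s^{1+4/N}$. This proves a conjecture of Cingolani, Gallo, Ikoma and Tanaka for
all $N\geq 2$. The proof uses a structural property of the soliton $Q$ of a power
nonlinearity, which we also establish: $-Q'(r)/(rQ(r))$ is a Stieltjes function of $r^2$.
\end{abstract}

\noindent\textbf{MSC2020:} 35Q55, 35R30, 35J61, 35J20, 34A55, 44A15.

\noindent\textbf{Key words:} Nonlinear Schr\"odinger equations, normalized solutions,
$L^2$-critical exponent, rigidity, inverse problems, Stieltjes functions.

\tableofcontents

\section{Introduction}

\subsection{Motivations and state of art}

Standing waves $e^{i\mu t}u(x)$ of a nonlinear Schr\"odinger equation correspond to solutions of
\begin{equation}\label{eq}
 -\Delta u+\mu u=g(u)\quad\text{in }\R^N,\qquad u\in H^1(\R^N).
\end{equation}
This paper concerns the relation between the nonlinearity $g$ and the mass
$\calM(u)=\frac12\intRN u^2\,dx$ of the least energy solutions. Throughout, $N\geq2$ and
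$1<q<2^*-1$, where $2^*=\frac{2N}{N-2}$ if $N\geq3$ and $2^*=\infty$ if $N=2$.

The model case is $g(s)=s^q$. Let $Q$ be the unique positive radial solution of
$-\Delta Q+Q=Q^q$ in $H^1(\R^N)$ (Kwong \cite{Kw}). The ground state with frequency $\mu$ is
\[ Q_\mu=\mu^{\frac1{q-1}}Q(\mu^{1/2}\,\cdot\,),\qquad
 \calM(Q_\mu)=\mu^{\frac2{q-1}-\frac N2}\calM(Q). \]
For the $L^2$-critical exponent $q=p:=1+\frac4N$ the mass is a constant, denoted by $m_1$.

For a general $g$, the dependence of the mass on $\mu$ governs the existence of normalized
solutions \cite{JZZ,CGT} and the orbital stability of standing waves \cite{GSS}. Much work
has gone into the direct problem of describing this curve for a given $g$. For double
powers, see Lewin and Rota Nodari \cite{LR}, Song and Zou \cite{SZ} and Luo \cite{Luo}.

The opposite question arises in the work of Cingolani, Gallo, Ikoma and Tanaka \cite{CGIT}.
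They look for positive solutions of mass $m_1$ when
\begin{equation}\label{crit}
 g\in C([0,\infty)),\qquad g(s)-s^p=o(s^p)\ \text{ as }s\to0,\qquad
 g(s)-s^p=o(s)\ \text{ as }s\to\infty,
\end{equation}
and construct two minimax values $\ub\leq0\leq\ob$ of a Lagrangian functional. If
$a_g(\mu)$ is the least energy level of \eqref{eq}, they prove \cite[Proposition 4.2]{CGIT}
\begin{equation}\label{bb}
 \ub\leq a_g(\mu)-m_1\mu\leq\ob\quad\text{for all }\mu>0,\qquad
 a_g(\mu)-m_1\mu\to0\quad\text{as }\mu\to0\text{ and as }\mu\to\infty .
\end{equation}
Their compactness condition fails at level $0$. In the degenerate case $\ub=\ob=0$, every
least energy solution has mass $m_1$, whatever its frequency. They conjecture that this
happens only for $g(s)=s^p$; see \cite[Section 1.3 and Remark 4.7]{CGIT}. In \cite{CGIT2}
they realize all the other sign patterns of $(\ub,\ob)$ and restate the conjecture as open.

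The conjecture is a special case of an inverse problem:
\emph{does the mass of the ground states, as a function of $\mu$, determine $g$?}
Write $G(s)=\int_0^sg$. For $N=1$ the equation is integrable and
\[ \calM(u)=\int_0^{u(0)}\frac{s\,ds}{\sqrt{\mu-2G(s)/s^2}} \]
(see for instance Kaplan \cite{Ka}), so for increasing $G(s)/s^2$ the problem reduces to
Abel's integral equation. For $N\geq2$ there is no such formula. The closest uniqueness
results we know of use scattering data. Killip, Murphy and Visan \cite{KMV} recover the
nonlinearity from the scattering map through a convolution equation, whose kernel has a
Laplace transform given by Gamma functions. In our problem the data are a single function
of one variable, and the corresponding kernel involves the non-explicit function $Q$.

We prove the conjecture for all $N\geq2$ and solve the inverse problem for a general class
of nonlinearities.

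\subsection{Main results}

The only assumption on the unknown nonlinearity is
\begin{itemize}
\item[(G)] $g\in C([0,\infty),\R)$, $\ \lim_{s\to0}g(s)/s^q=1$, and
$|g(s)|\leq C(1+s^{\bar q})$ for some $\bar q\in[q,2^*-1)$.
\end{itemize}
Set $\mu^*(g)=\sup_{s>0}2G(s)/s^2\in(0,\infty]$. By a \emph{ground state} we mean a least
energy solution of \eqref{eq} which is positive, radial and non-increasing. Ground states
exist for $0<\mu<\mu^*(g)$ and need not be unique.

\begin{Theorem}[Rigidity]\label{T1}
Let $N\geq2$, let $g$ satisfy {\rm(G)} with $q=p$, and let $0<\mu_0\leq\mu^*(g)$. Suppose
that for each $\mu\in(0,\mu_0)$ equation \eqref{eq} has a ground state of mass $m_1$. Then
\[ g(s)=s^p\qquad\text{for }0\leq s<\mu_0^{N/4}Q(0). \]
In particular, under \eqref{crit}, $\ub=\ob=0$ holds if and only if $g(s)=s^p$ for all $s\geq0$.
\end{Theorem}

\begin{Corollary}\label{C1}
Let $g$ satisfy \eqref{crit} and $g(s)\not\equiv s^p$.
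\begin{enumerate}[label={\rm(\roman*)}]
\item There are a ground state with mass less than $m_1$ and a ground state with mass
greater than $m_1$.
\item Under the hypotheses of \cite[Theorem 1.1]{CGIT}, which reduce to \eqref{crit} for
$N\leq4$, there is a positive solution of mass $m_1$ with
$\intRN\frac12|\nabla u|^2-G(u)\,dx\neq0$.
\end{enumerate}
\end{Corollary}

By (i), Dodson's theorem \cite{Do} on scattering below the mass $m_1$ holds for no other
nonlinearity in the class \eqref{crit}.

Theorem \ref{T1} follows from a general uniqueness result, in which $g$ is compared with a
reference nonlinearity $g_0$. We use the following conditions.
\begin{itemize}
\item[(R1)] $g_0$ satisfies (G), $g_0\in C^\infty((0,\infty))$, and
$\lim_{s\to0}(s\frac d{ds})^i\big(g_0(s)/s^q\big)=0$ for all $i\geq1$.
\item[(R2)] $g_0(s)/s$ is strictly increasing in $(0,\infty)$.
\item[(R3)] For each $\mu\in(0,\mu_0)$, $g_0$ has a unique ground state $\omega_\mu$, and
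$-\Delta+\mu-g_0'(\omega_\mu)$ has trivial kernel in the radial subspace of $L^2(\R^N)$.
\end{itemize}
Every power $s^q$ satisfies (R1)--(R3) with $\mu_0=\infty$; see \cite{Kw,CGNT}.

\begin{Theorem}[Determination of the nonlinearity]\label{T2}
Let $N\geq2$. Assume that $g$ satisfies {\rm(G)}, that $g_0$ satisfies {\rm(R1)}, and that
\[ a_g(\mu)=a_{g_0}(\mu)\qquad\text{for all }\mu\in(0,\mu_0), \]
where $0<\mu_0\leq\min\{\mu^*(g),\mu^*(g_0)\}$. Then
\begin{enumerate}[label={\rm(\roman*)}]
\item $g=g_0$ in a neighborhood of $0$;
\item if {\rm(R2)} and {\rm(R3)} also hold, then $g=g_0$ on $[0,\omega_\mu(0)]$ for every
$\mu\in(0,\mu_0)$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{R1}
\begin{enumerate}[label={\rm(\roman*)}]
\item Under (R3), the equality $a_g=a_{g_0}$ on $(0,\mu_0)$ holds if and only if, for each
$\mu\in(0,\mu_0)$, $g$ has a ground state of mass $\calM(\omega_\mu)$. See Section \ref{S2.2}.
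\item The range in Theorem \ref{T2} (ii) is optimal. If $g=g_0$ on this range and $G\leq G_0$
elsewhere, then $a_g\geq a_{g_0}$ by \eqref{min} below. Equality holds on $(0,\mu_0)$
because $\omega_\mu$ solves \eqref{eq}.
\item No smoothness, sign, monotonicity or uniqueness property is required of $g$.
We do not treat the case where $g_0$ is also merely continuous.
\end{enumerate}
\end{Remark}

The proof needs the following properties of the soliton $Q$, which have an interest of their own.

\begin{Theorem}[Structure of the soliton]\label{T3}
Let $N\geq2$ and $1<q<2^*-1$.
\begin{enumerate}[label={\rm(\roman*)}]
\item There are $t_1>0$ and a positive measure $\Sigma$ on $[t_1,\infty)$ such that
\[ -\frac{Q'(r)}{rQ(r)}=\int\frac{d\Sigma(t)}{t+r^2/2}\qquad\text{for all }r>0. \]
\item $\displaystyle\intRN Q^z\,dx\neq0$ for all $z\in\CC$ with
$\re z>\frac{(3N+2)(q-1)}8$, and in particular for $\re z\geq q+1$.
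\end{enumerate}
\end{Theorem}

By (i) and Bernstein's theorem, every positive power of $Q$ is a mixture of centered Gaussians.

\subsection{Variational setting and strategy}

We extend $g$ as an odd function and work in the space $E=H^1_r(\R^N)$ of radial functions.
With $K(u)=\|\nabla u\|_2^2$, the action and the Pohozaev functional are
\[ \Psi(u)=\tfrac12K(u)+\mu\calM(u)-\intRN G(u)\,dx,\qquad P(u)=N\Psi(u)-K(u). \]
We write $P_g$ when the nonlinearity has to be specified. The level $a_g(\mu)$ is the least
value of $\Psi$ on nontrivial solutions. We call $u(0)$ the \emph{height} of a ground state $u$.

Let $h=g-g_0$ and $H=G-G_0$. Formally,
$a_g(\mu)-a_{g_0}(\mu)\approx-\intRN H(\omega_\mu)\,dx$. The right-hand side is a Volterra
transform of $h$, and we argue at the first height at which $h$ ceases to vanish. There
are three difficulties.
\begin{itemize}
\item[(1)] The ground states of $g$ might jump to a distant branch. We exclude this by
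showing that two ground states cross at most once.
\item[(2)] The Volterra equation is singular at $s=0$. A zero $z$ of $\intRN Q^z\,dx$ with
$\re z>q+1$ would give the solution $H(s)=\re s^z$ of the problem linearized at $s^q$.
Theorem \ref{T3} rules this out. As in \cite{KMV}, we then use a theorem on translation
invariant subspaces.
\item[(3)] The transform smooths by $\frac N2+1$ derivatives, while $h$ is only continuous.
At small scales the nonlinear error can therefore be much larger than the linear term. For
$N=2$ an exact identity for the flux overcomes this. For $N\geq3$ we remove $h$ one dyadic
layer of heights at a time, and show that each layer contributes a function which is
smooth in $\mu$ at the scale of that layer. This is possible because, with the value of $u$
as independent variable, $g$ enters the radial equation only as a forcing term.
\end{itemize}
The blow-up argument that combines these points is modeled on Simon's proof of the
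Schauder estimates \cite{Si}.

\medskip
\noindent\textbf{Outline of the paper.}
Section \ref{S2} collects properties of ground states. Theorem \ref{T3} is proved in
Section \ref{S3}. In Section \ref{S4} we suppose that Theorem \ref{T2} fails and construct
a blow-up sequence. Sections \ref{S5} and \ref{S6} derive a contradiction for $N=2$ and
$N\geq3$ respectively. Section \ref{S7} contains the proofs of Theorem \ref{T1} and
Corollary \ref{C1}.

\section{Preliminaries}\label{S2}

We set $n=N/2$ and denote by $B_r$ the ball of radius $r$ centered at the origin. In this
section nonlinearities are continuous and satisfy
\begin{equation}\label{growth}
 |g(s)|\leq C(s^q+s^{\bar q})\qquad\text{for }s\geq0 .
\end{equation}

\subsection{Variational characterization and level set variables}

Let $0<\mu<\mu^*(g)$. By \cite{BL,BGK}, a ground state exists and every solution satisfies
$P=0$. By \cite{JT}, $a_g(\mu)$ is the minimum of $\Psi=K/N$ on $\{v\neq0\mid P(v)=0\}$.
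If $P(v)<0$, then $P(tv)=0$ for some $t\in(0,1)$. Hence
\begin{equation}\label{min}
 Na_g(\mu)=\min\{K(v)\mid v\in E\setminus\{0\},\ P(v)\leq0\},
 \quad\text{and $P=0$ at every minimizer.}
\end{equation}
Put $f(s)=g(s)-\mu s$ and $F(s)=\int_0^sf$. At a ground state, $P'(u)=-2f(u)\neq0$. The
radial equation gives
\begin{align}
 &y(r):=-\frac{u'(r)}r=\int_0^1f(u(tr))\,t^{N-1}dt,\label{y}\\
 &\tfrac12u'(r)^2+F(u(r))=(N-1)\int_r^\infty u'(t)^2\,\frac{dt}t .\label{energy}
\end{align}
If $g$ is Lipschitz near $u(r_0)$, where $r_0\geq0$, then $y(r_0)>0$. Indeed, otherwise
$u'(r_0)=u''(r_0)=f(u(r_0))=0$ and $u$ would be constant.

Where $u'<0$ we may take $s=u(r)$ as the independent variable. The \emph{trajectory}
\[ Z(s)=(\rho,\kappa)=\big(\tfrac12r^2,\tfrac12u'(r)^2\big)=\rho\,(1,y^2) \]
then solves
\begin{equation}\label{Z}
 \frac{dZ}{ds}=\calX(Z)-\big(0,\,g(s)-\mu s\big),\qquad
 \calX(\rho,\kappa)=\Big(-\sqrt{\rho/\kappa},\ (N-1)\sqrt{\kappa/\rho}\Big).
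\end{equation}
The field $\calX$ is smooth and homogeneous of degree $0$ in $(0,\infty)^2$. So solutions of
\eqref{Z} are unique and depend smoothly on their initial value and on $\mu$, although $g$
is only continuous. We write $V(s)=|\{u>s\}|$, so that
\[ \intRN G(u)\,dx=\int_0^\infty g(s)V(s)\,ds,\qquad \calM(u)=\int_0^\infty sV(s)\,ds . \]

\subsection{Compactness and the mass of ground states}\label{S2.2}

\begin{Lemma}\label{Lcomp}
Let $g_j\to g$ locally uniformly, with \eqref{growth} uniform in $j$, and let
$\mu_j\to\mu\in(0,\mu^*(g))$. Then $a_{g_j}(\mu_j)\to a_g(\mu)$. Any ground states $u_j$ for
$(g_j,\mu_j)$ converge along a subsequence to a ground state for $(g,\mu)$, in $H^1$, in
$L^\infty$ and in $C^2_{\rm loc}$. Moreover there is $\delta>0$ such that
$u_j\leq Ce^{-\delta r}$, and $|u_j'|\geq\delta u_j$ wherever $u_j\leq\delta$.
\end{Lemma}

\begin{proof}
Since $P'\neq0$ at a ground state, there are $v$ with $P(v)<0$ and $K(v)$ arbitrarily close
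to $Na_g(\mu)$. By \eqref{min}, $\limsup a_{g_j}(\mu_j)\leq a_g(\mu)$.

Choose $\delta>0$ with $\delta^2\leq\mu_j/2$ and $|g_j(s)|\leq\mu_js/2$ on $[0,\delta]$.
Then $u_j(0)>\delta$ by \eqref{y}, and $|u_j'|\geq\delta u_j$ on $\{u_j\leq\delta\}$ by
\eqref{energy}. If $u_j(r_j)=\delta$, then
\[ K(u_j)\geq|S^{N-1}|\,r_j^{N-1}\int_0^\delta\delta s\,ds , \]
so $r_j$ is bounded. This gives uniform exponential decay outside a fixed ball and a bound
in $H^1$. The growth being subcritical, elliptic estimates bound $u_j$ in $C^{1,1/2}$.
A subsequence converges to a nontrivial solution $u$, and by \eqref{y} and the equation the
convergence holds in $C^2_{\rm loc}$. Finally
$Na_g(\mu)\leq K(u)\leq\liminf K(u_j)\leq\limsup K(u_j)\leq Na_g(\mu)$.
\end{proof}

The next lemma is essentially known; see \cite{DST} and \cite[Theorem 1.3]{CGT}.

\begin{Lemma}\label{Lmass}
\begin{enumerate}[label={\rm(\roman*)}]
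\item If $a_g$ is differentiable at $\mu$, then every ground state with frequency $\mu$ has
mass $a_g'(\mu)$.
\item Let $m$ be continuous on a subinterval of $(0,\mu^*(g))$. If for each $\mu$ in it some
ground state has mass at most (resp.\ at least) $m(\mu)$, then $a_g-\int m\,d\mu$ is
non-increasing (resp.\ non-decreasing) there.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $u$ be a ground state. Since $P'(u)\neq0$, for $\mu'$ near $\mu$ the Pohozaev constraint
with frequency $\mu'$ contains a point $u+O(|\mu'-\mu|)$. As $\Psi'(u)=0$, we get
\[ a_g(\mu')\leq a_g(\mu)+(\mu'-\mu)\calM(u)+o(|\mu'-\mu|). \]
This gives (i). It also bounds the right Dini derivatives of the continuous function $a_g$
from above by $\calM(u)$, and the left ones from below. This gives (ii).
\end{proof}

For $\nu>0$ put $\theta=\nu^{1/(q-1)}$ and $g^\nu(s)=\theta^{-q}g(\theta s)$. The map
$u\mapsto\theta^{-1}u(\cdot/\sqrt\nu)$ sends the ground states for $(g,\nu\mu)$ onto those
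for $(g^\nu,\mu)$, and
\[ a_g(\nu\mu)=\nu^{\frac{q+1}{q-1}-\frac N2}a_{g^\nu}(\mu). \]
Under (G), Lemma \ref{Lcomp} applies to $g^\nu\to s^q$ as $\nu\to0$. So the rescaled ground
states with frequency $\nu$ converge to $Q$. In particular $a_g(\nu)$ and the original
heights tend to $0$.

Under (R1) we also have $g_0^\nu\to s^q$ in
$C^1_{\rm loc}([0,\infty))\cap C^\infty_{\rm loc}((0,\infty))$. Consequently $g_0$ has a
unique ground state $\omega_\mu$ for small $\mu$, even without (R3). Otherwise the normalized
differences of two rescaled ground states would converge to a nonzero radial element of
the kernel of $-\Delta+1-qQ^{q-1}$.

On an interval where $\omega_\mu$ is unique, Lemmas \ref{Lcomp} and \ref{Lmass} show that
$\omega_\mu$ is continuous in $\mu$ and that $a_{g_0}'(\mu)=\calM(\omega_\mu)$.
Remark \ref{R1} (i) now follows from Lemma \ref{Lmass} and $a_g(0+)=a_{g_0}(0+)=0$.

\subsection{Two ground states cross only once}

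We cut and paste minimizers, as is done in proofs of symmetry (cf.\ \cite{BJM}). Here the
cut is along a level set.

\begin{Lemma}\label{Lcross}
Let $u_1\neq u_2$ be ground states for the same $(g,\mu)$, with the same mass and with
$u_1(0)\leq u_2(0)$. Assume that $u_1'<0$ in $(0,\infty)$ and that $u_2'<0$ wherever
$u_2<u_1(0)$. Then there is $\bar s\in(0,u_1(0)]$ such that $V_1-V_2$ is positive and
decreasing in $(0,\bar s)$ and non-positive in $(\bar s,\infty)$.
\end{Lemma}

\begin{proof}
Let $r_i(s)$, $0<s<u_1(0)$, be the inverse of $u_i$. We claim that $r_1'-r_2'$ never
vanishes. Suppose it vanishes at $s$, and write $r_i=r_i(s)$. Then
$\mathsf e=|S^{N-1}|\big(\frac12u_i'(r_i)^2+F(s)\big)$ does not depend on $i$. Let
$K_i^{\rm in}$ and $K_i^{\rm out}$ be the Dirichlet integrals of $u_i$ inside and outside
$B_{r_i}$. Integrating $\big(r^N(\frac12u'^2+F(u))\big)'=r^{N-1}\big(NF(u)-\frac{N-2}2u'^2\big)$
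gives
\[ N\int_{B_{r_i}}F(u_i)=\tfrac{N-2}2K_i^{\rm in}+\mathsf e\,r_i^N,\qquad
 N\int_{\R^N\setminus B_{r_i}}F(u_i)=\tfrac{N-2}2K_i^{\rm out}-\mathsf e\,r_i^N . \]
Choose $\{i,l\}=\{1,2\}$ with $K_i^{\rm in}+K_l^{\rm out}\leq Na_g(\mu)$. For $\bar r>0$ put
$\theta_1=\bar r/r_1$ and $\theta_2=\bar r/r_2$. Define $w\in E$ by $w=u_i(\cdot/\theta_i)$ in
$B_{\bar r}$ and $w=u_l(\cdot/\theta_l)$ outside. The terms containing $\mathsf e$ cancel, and
\[ P(w)=\tfrac{N-2}2\big[(\theta_i^{N-2}-\theta_i^N)K_i^{\rm in}
 +(\theta_l^{N-2}-\theta_l^N)K_l^{\rm out}\big]. \]
This vanishes for some $\bar r$ between $r_1$ and $r_2$. With
$\beta(\theta)=\frac N2\theta^{N-2}-\frac{N-2}2\theta^N\leq1$ we obtain
\[ Na_g(\mu)\leq K(w)=K(w)+P(w)=\beta(\theta_i)K_i^{\rm in}+\beta(\theta_l)K_l^{\rm out}
 \leq Na_g(\mu). \]
If $N\geq3$, this forces $\theta_1=\theta_2=1$. If $N=2$, then $w$ minimizes $K$ on
$\{v\neq0\mid\int F(v)=0\}$, so $-\Delta w=\Lambda f(w)$ for some $\Lambda\in\R$. Since
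$f(w)\not\equiv0$ on either side of $\partial B_{\bar r}$, we get
$\theta_1^{-2}=\Lambda=\theta_2^{-2}$.

In both cases $r_1=r_2$. By uniqueness for \eqref{Z}, $V_1=V_2$ in $(0,u_1(0))$. Since the
masses are equal, $u_1=u_2$. This contradiction proves the claim.

Thus $r_1-r_2$ is strictly monotone. Its limit at $u_1(0)$ is non-positive, and it is
positive somewhere because the masses are equal. So it is decreasing. We conclude by writing
$V_1-V_2=|B_1|(r_1-r_2)\sum_{i=0}^{N-1}r_1^ir_2^{N-1-i}$.
\end{proof}

\subsection{The height moves with the frequency}

The following oscillation argument is borrowed from proofs of nondegeneracy (cf.\ \cite{CGNT}).

\begin{Lemma}\label{Lphi}
Let $g_*$ satisfy {\rm(R1)} and {\rm(R2)}, and let $U$ be a ground state for $(g_*,1)$.
Assume that $\calL=-\Delta+1-g_*'(U):H^2_r\to L^2_r$ is invertible. Then
$\phi=-\calL^{-1}U$ satisfies $\phi(0)\neq0$.
\end{Lemma}

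\begin{proof}
The critical point $U$ minimizes $\Psi$ on the hypersurface $P=0$, so the quadratic form of
$\calL$ is non-negative on a hyperplane of $E$. Since $\calL$ is invertible, the form is
positive definite on some hyperplane.

Let $\Gamma\not\equiv0$ be the solution of the radial equation $\calL\Gamma=0$ in
$(0,\infty)$ which decays exponentially. If it had two zeros $r_1<r_2$, the form would
vanish on the span of $\Gamma1_{(r_1,r_2)}$ and $\Gamma1_{(r_2,\infty)}$. So $\Gamma$ has at
most one zero. By (R2) there is $\lambda\in\R$ such that $\Gamma\,(g_*(U)-\lambda U)$ has a
constant sign and is not identically zero.

Green's formula gives a constant $c_0$ such that $\intRN\Gamma\calL v\,dx=c_0v(0)$ for
radial $v$ bounded in $C^2$. We have $\calL(rU')=2(g_*(U)-U)$ and $\calL\phi=-U$. If
$\phi(0)=0$, then $\Gamma$ is orthogonal to both $U$ and $g_*(U)$, a contradiction.
\end{proof}

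\section{The soliton of a power nonlinearity and proof of Theorem \ref{T3}}\label{S3}

We use the following facts from \cite[Chapters 2, 6 and 7]{SSV}. A \emph{Stieltjes function}
has the form $b+\int_{[0,\infty)}(x+t)^{-1}d\nu(t)$ with $b\geq0$ and $\nu\geq0$, and is
finite for $x>0$. A \emph{complete Bernstein function} is $x$ times a Stieltjes function.
Equivalently, it is non-negative on $(0,\infty)$ and extends holomorphically to
$\CC\setminus(-\infty,0]$, with non-negative imaginary part in the upper half-plane.
Both classes are convex cones closed under finite pointwise limits on $(0,\infty)$. A nonzero
function is Stieltjes if and only if its reciprocal is complete Bernstein. Both classes are
stable under composition on the right with nonzero complete Bernstein functions.

\begin{Lemma}\label{Lflow}
Let $\zeta\not\equiv0$ be a Stieltjes function and let $x\mapsto\varphi_t(x)$ be the flow of
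$\dot x=1/\zeta(x)$ on $(0,\infty)$. Then $\varphi_t$ is a complete Bernstein function for
every $t\geq0$.
\end{Lemma}

\begin{proof}
The flow is global for $t\geq0$ because $1/\zeta$ is positive and concave. The map
$x\mapsto x+t/(m\zeta(x))$ is complete Bernstein, and so is its $m$-th iterate. These
iterates converge pointwise to $\varphi_t$ as $m\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{T3} (i)}

Put $k=\frac{q-1}2$ and $\rho=r^2/2$, so that $\Delta=2\rho\partial_\rho^2+N\partial_\rho$. In
this subsection a prime denotes $d/d\rho$. For a bounded positive continuous function $\zeta$
such that $u=\exp(-\int_0^\rho\zeta)$ decays exponentially in $r$, set
\[ \calE[\zeta](\rho)=u(\rho)^{-2}\int_\rho^\infty2\zeta^2u^2\,d\rho . \]

\Step{1}{A fixed point formulation.}
Consider the equation
\begin{equation}\label{ric}
 2\rho\zeta'+N\zeta+2k\rho\zeta^2=k+(k+1)(N-1)e .
\end{equation}
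Let $w=1-\Delta u/u=1-2\rho\zeta^2+2\rho\zeta'+N\zeta$. Then \eqref{ric} with
$e=\calE[\zeta]$ is equivalent to
\begin{equation}\label{ric2}
 \frac{wu^2}{k+1}=u^2-u_r^2+2(N-1)\int_r^\infty u_r^2\,\frac{dr}r .
\end{equation}
By \eqref{energy}, this holds for the bounded function $\zeta_Q=-Q_r/(rQ)$. Conversely,
differentiating \eqref{ric2} gives $(wu^2)_r=2(k+1)wuu_r$. Hence $w=Cu^{2k}$, that is,
$-\Delta u+u=Cu^q$. Here $u\in C^1(\R^N)\cap H^1(\R^N)$, and testing with $u$ shows that
$C>0$. By Kwong's theorem $u$ is a multiple of $Q$, so $\zeta=\zeta_Q$.

Given a continuous $e\geq0$, bounded near $0$, let $T=k+(k+1)(N-1)e$ and let $Y$ solve
\begin{equation}\label{Y}
 Y(0)=1,\qquad Y'(\rho)=\frac k2\int_0^1t^{n-1}T(t\rho)Y(t\rho)\,dt .
\end{equation}
Then $2\rho Y''+NY'=kTY$, and $\calR[e]:=Y'/(kY)$ is the solution of \eqref{ric} which is
bounded near $0$. We have shown that $\zeta_Q$ is the only fixed point of $\calR\circ\calE$.

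\Step{2}{$\calE$ and $\calR$ map bounded Stieltjes functions to bounded Stieltjes functions.}
The substitution $dt=\zeta\,d\rho$ gives
\begin{equation}\label{Eflow}
 \calE[\zeta](\rho)=\int_0^\infty2\exp(-2t)\,\zeta(\varphi_t(\rho))\,dt .
\end{equation}
By Lemma \ref{Lflow} this is a Stieltjes function, and $\calE[\zeta]\leq\zeta$.

If $e$ is a bounded Stieltjes function, then $T$ is bounded on each sector
$|\arg\rho|\leq\pi-\delta$. Picard iteration in \eqref{Y} extends $Y$ holomorphically to
$\CC\setminus(-\infty,0]$. Fix $\rho$ with $\im\rho>0$ and put $v(t)=Y(t\rho)$. Then
$(t^n\dot v)\dot{}=\frac k2t^{n-1}\rho T(t\rho)v$, so
\[ \rho Y'(\rho)\overline{Y(\rho)}
 =\int_0^1\Big(t^n|\dot v|^2+\frac k2t^{n-1}\rho T(t\rho)|v|^2\Big)dt . \]
The right-hand side has positive imaginary part. Hence $Y(\rho)\neq0$, and $\rho\calR[e]$ is
complete Bernstein. Finally $\calR[e](0+)=T(0+)/N<\infty$.

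\Step{3}{Monotone iteration.}
The map $\calR$ is order preserving, because
\[ \big(\rho^n(Y\widetilde Y'-Y'\widetilde Y)\big)'
 =\tfrac k2\rho^{n-1}(\widetilde T-T)Y\widetilde Y . \]
Next, let $\zeta\leq\tilde\zeta$ with $\zeta$ Stieltjes, and put $e=\calE[\zeta]$,
$\tilde e=\calE[\tilde\zeta]$. From $e'=2\zeta(e-\zeta)$ and $e\leq\zeta$ we get
\[ \big(\tilde u^2(\tilde e-e)\big)'=-2\tilde u^2(\tilde\zeta-\zeta)(\tilde\zeta+\zeta-e)\leq0 . \]
Since $\tilde u^2(\tilde e-e)\to0$ at infinity, $e\leq\tilde e$.

Define $\zeta_1=\calR[0]$ and $\zeta_{i+1}=\calR[\calE[\zeta_i]]$. For $e=0$ we have
$\Delta Y=k^2Y$, so $\exp(-\int_0^\rho\zeta_1)=Y^{-1/k}$ decays exponentially in $r$. By
induction the $\zeta_i$ are Stieltjes functions and $\zeta_1\leq\zeta_2\leq\dots\leq\zeta_Q$.
By dominated convergence their limit is a fixed point. Step 1 shows that the limit is
$\zeta_Q$, which is therefore a Stieltjes function.

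Its constant term vanishes because $\zeta_Q\to0$ at infinity. Its measure $\Sigma$ vanishes
near $0$ because $Q$ is analytic in $\rho$ at $\rho=0$. This proves (i) with
$t_1=\min\operatorname{supp}\Sigma$. \qed

\subsection{Proof of Theorem \ref{T3} (ii)}

Put $Y=(Q/Q(0))^{-k}\in[1,\infty)$, and let $\rho=\varrho(Y)$ be the inverse function.

\begin{Lemma}\label{LS}
We have $\varrho(Y)=(Y-1)S(Y)$ for a Stieltjes function $S\not\equiv0$.
\end{Lemma}

\begin{proof}
By (i), $\zeta=\zeta_Q$ and $Q$ extend analytically to $\rho\in(-t_1,\infty)$, and $\zeta$ is
positive and decreasing there. The equation for $Q$ and \eqref{ric} persist, with
$0\leq e\leq\zeta$ by \eqref{Eflow}.

If $\zeta$ were bounded as $\rho\downarrow-t_1$, then $Q$ would have a finite positive limit
and $dQ/d\rho$ a finite limit. The differential equation would continue $\zeta$ analytically
across $-t_1$, contradicting $t_1\in\operatorname{supp}\Sigma$. So $\zeta\to\infty$. Dividing
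\eqref{ric} by $\zeta^2$ gives $(1/\zeta)'\to k$. With $x=\rho+t_1$ we obtain
\[ \frac xY\frac{dY}{dx}=kx\zeta\to1\qquad\text{as }x\downarrow0 . \]
Thus $x\mapsto Y(x)$ is an increasing bijection of $(0,\infty)$, and
$Y(\delta x)/Y(\delta)\to x$ as $\delta\to0$. Let $X$ be its inverse.

The function $\zeta$ is Stieltjes also in the variable $x$, and its flow is
$\varphi_t(x)=X(\exp(kt)Y(x))$. By Lemma \ref{Lflow}, $x\mapsto X(Y(\delta x)/Y(\delta))$ is
complete Bernstein for small $\delta$. Letting $\delta\to0$, so is $X$. Since $X(0+)=0$, we
can write $X(Y)=bY+\int_{(0,\infty)}\frac Y{Y+t}\,d\nu_0(t)$. Then
\[ \varrho(Y)=X(Y)-X(1)=(Y-1)\Big(b+\int\frac{d\nu(t)}{Y+t}\Big),\qquad
 d\nu=\frac t{1+t}\,d\nu_0 . \qedhere \]
\end{proof}

We need two estimates for $\tau\geq1$:
\begin{align}
 |\varrho(\tau Y)|&\leq C\tau|\varrho(Y)|&&\text{if }\re Y>0,\ |Y-1|\geq\tfrac12,\label{e1}\\
 |\varrho(\tau Y)|&\leq\tau|\varrho(Y)|&&\text{if }Y\in i\R\setminus\{0\}.\label{e2}
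\end{align}
For $\re Y>0$ the numbers $(Y+t)^{-1}$, $t>0$, lie in one closed quadrant adjacent to the
positive axis. Therefore $\sqrt2\,|S(Y)|\geq b+\int|Y+t|^{-1}d\nu\geq|S(\tau Y)|$, and
\eqref{e1} follows. For \eqref{e2} it suffices to note that
\[ |S(i\eta)|^2=b^2+2b\int\frac{t\,d\nu(t)}{t^2+\eta^2}
 +\iint\Big(\frac t{t^2+\eta^2}+\frac{t'}{t'^2+\eta^2}\Big)\frac{d\nu(t)\,d\nu(t')}{t+t'} \]
is non-increasing in $|\eta|$.

Let $w=z/k$ and suppose that $\re w>n$ and $\intRN Q^z\,dx=0$. After an integration by parts
this reads
\begin{equation}\label{zero}
 \int_1^\infty\varrho(Y)^nY^{-w-1}\,dY=0 .
\end{equation}
On $\CC\setminus(-\infty,1]$ the function $\varrho$ omits $(-\infty,0]$. Using principal
powers, we define there the holomorphic function
\[ \Phi(Y)=\varrho(Y)^{-n}\int_1^\infty\varrho(\tau Y)^n\tau^{-w-1}\,d\tau . \]
For real $Y>1$, \eqref{zero} allows us to replace an integral over $(Y,\infty)$ by minus the
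integral over $(1,Y)$. This gives
\[ \Phi(Y)=-(Y-1)Y^wS(Y)^{-n}\int_0^1t^nS(Y_t)^nY_t^{-w-1}\,dt,\qquad Y_t=1+t(Y-1). \]
Hence $\Phi$ extends holomorphically to $\CC\setminus(-\infty,0]$, with $\Phi(1)=0$ and
$\Phi'(1)=-\frac1{n+1}$.

By \eqref{e1}, $\Phi$ is bounded in the right half-plane. By \eqref{e2},
$|\Phi|\leq(\re w-n)^{-1}$ on $i\R\setminus\{0\}$. By the Phragm\'en--Lindel\"of principle
this bound holds in the half-plane. The Schwarz lemma, in the variable $\frac{Y-1}{Y+1}$, gives
\[ \frac1{n+1}=|\Phi'(1)|\leq\frac1{2(\re w-n)},\qquad\text{that is,}\qquad
 \re w\leq\frac{3N+2}4 . \]
This proves the first assertion of (ii). The second follows from
$q+1>kN\geq k\frac{3N+2}4$. \qed

\section{Strategy to prove Theorem \ref{T2}}\label{S4}

Let $h=g-g_0$, $H=G-G_0$ and $s_*=\sup\{s\geq0\mid h=0\text{ on }[0,s]\}$. In Sections
\ref{S4}--\ref{S6} we suppose that Theorem \ref{T2} fails. Then one of two cases occurs.
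\begin{description}
\item[Case A:] $s_*=0$. We put $\mu_*=0$.
\item[Case B:] (R2) and (R3) hold, and $0<s_*<\omega_{\bar\mu}(0)$ for some $\bar\mu<\mu_0$.
We let $\mu_*$ be the largest $\mu\in(0,\bar\mu)$ with $\omega_\mu(0)=s_*$.
\end{description}
By Section \ref{S2.2}, for $\mu>0$ near $\mu_*$ every ground state of $g$ has mass
$\calM(\omega_\mu)$.

\subsection{The ground states do not jump}

\begin{Lemma}\label{Ljump}
In Case B, $\omega_{\mu_*}$ is the only ground state for $(g,\mu_*)$. In both cases, for
$\mu>\mu_*$ close to $\mu_*$ there is exactly one ground state $u_\mu$ for $(g,\mu)$. Its
height is continuous in $\mu$, is larger than $s_*$, and tends to $s_*$ as $\mu\downarrow\mu_*$.
\end{Lemma}

\begin{proof}
Put $\lambda(s)=g_0(s)/s$. In Case B, $u_1=\omega_{\mu_*}$ is a ground state for $g$. Suppose
that $u_2$ is another one. Then $u_2(0)>s_*$, since otherwise $u_2$ would be a ground state
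for $g_0$. As $g$ is smooth in $(0,s_*)$, Lemma \ref{Lcross} applies. The masses are equal, so
\[ \intRN G_0(u_2)-G_0(u_1)\,dx
 =\int_0^\infty\big(\lambda(s)-\lambda(\bar s)\big)\,s\,(V_2-V_1)\,ds>0 . \]
Since $K(u_2)=K(u_1)=Na_{g_0}(\mu_*)$, we get $P_{g_0}(u_2)<0$, contradicting \eqref{min}.

Now let $\mu\downarrow\mu_*$. By Lemma \ref{Lcomp}, the ground states of $g$ converge to
$\omega_{\mu_*}$ in Case B, and after rescaling to $Q$ in Case A. So their heights tend to
$s_*$, and they satisfy $u'<0$ in $(0,\infty)$. There are $b>s_*$ and $\vartheta<1$ such that
$\lambda$ is positive and increasing in $(0,b]$, with $\lambda(s/2)\leq\vartheta\lambda(s)$ there.
Given $\delta>0$, we have $|h|\leq\delta g_0$ on the range of the ground states when $\mu$ is
close to $\mu_*$.

Suppose that there are two of them. They have the same $K$, $\calM$ and $\Psi$, and hence the
same $\int G$. Let $W$ be the multiple of $s(V_1-V_2)$ with $\int_0^{\bar s}W=1$. By
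Lemma \ref{Lcross}, $\int_0^{\bar s/2}W\geq\frac14$ and $\int_{\bar s}^\infty|W|=1$. Thus
\[ 0=\int_0^\infty\frac{g(s)}sW(s)\,ds
 \leq\Big((1+\delta)\frac{3+\vartheta}4-(1-\delta)\Big)\lambda(\bar s), \]
which is false for small $\delta$. So $u_\mu$ is unique, and it is continuous in $\mu$ by
Lemma \ref{Lcomp}. If $u_\mu(0)\leq s_*$, then $u_\mu=\omega_\mu$, contrary to the choice of
$\mu_*$.
\end{proof}

\subsection{Construction of a blow-up sequence}

Take $b_j\downarrow s_*$ and define $\eps_j\in(0,\infty)$ by
\[ \eps_j=\max_{0<s'\leq b_j}\frac{|H(s')|}{s'^{\,q+1}}\quad(N=2),\qquad
 \eps_j=\sup_{0\leq s<s'\leq b_j}\frac{|H(s')-H(s)|}{s'^{\,q+1/2}(s'-s)^{1/2}}\quad(N\geq3). \]
For $N=2$ choose a maximum point $s_j'$. For $N\geq3$ choose a pair $s_j<s_j'$ whose quotient
is at least $\eps_j/2$. Then $s_j'\in(s_*,b_j]$. By Lemma \ref{Ljump} there are
$\mu_j\to\mu_*$ with $u_{\mu_j}(0)=s_j'$.

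We rescale as in Section \ref{S2.2} with $\nu=\mu_j$, which leaves the two quotients
invariant. Put $g_j=g^{\mu_j}$, $g_{0j}=g_0^{\mu_j}$, $h_j=g_j-g_{0j}$ and
$H_j(s)=\int_0^sh_j$. Let $u_j$ and $\omega_j$ be the ground states of $g_j$ and $g_{0j}$ with
frequency $1$, and let $\xi_j=u_j(0)$. We have
\[ g_{0j}\to g_*\quad\text{in }C^1_{\rm loc}([0,\infty))\cap C^\infty_{\rm loc}((0,\infty)), \]
where $g_*=s^q$ in Case A and $g_*=g_0^{\mu_*}$ in Case B. Let $U$, $\calL$ and $\phi$ be as
in Lemma \ref{Lphi}, and put $\xi_*=U(0)$ and $y_*=-U''(0)>0$. By construction:
\begin{itemize}
\item[(B1)] $a_{g_j}=a_{g_{0j}}$ on a fixed interval $(0,1+\delta_0)$, and
$\calM(u_j)=\calM(\omega_j)$. All ground states of $g_j$ and $g_{0j}$ with frequencies tending
to $1$ converge to $U$. In particular $\xi_j\to\xi_*$.
\item[(B2)] $\sup_{0<s\leq c_j}|h_j(s)|/s^q\to0$ whenever $c_j\to\xi_*$.
\item[(B3)] $|H_j(s)|\leq\eps_js^{q+1}$ on $[0,\xi_j]$. If $N=2$, equality holds at $s=\xi_j$.
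\item[(B4)] If $N\geq3$, then $|H_j(s')-H_j(s)|\leq C\eps_j|s'-s|^{1/2}$ on $[0,\xi_j]$, and
\[ |H_j(\xi_j)-H_j(\xi_j-\ell_j)|\geq C^{-1}\eps_j\ell_j^{1/2}\qquad
 \text{for some }\ell_j\in(0,\xi_j]. \]
\end{itemize}

\subsection{Vanishing at the macroscopic scale}

We recall Nyman's theorem (\cite{Ny}; see also \cite{BH}). Let $\mathsf k\in L^1(0,\infty)$
have $0$ in its support, and suppose that its Laplace transform has no zeros in
$\{\re z\geq0\}$. Then the right translates of $\mathsf k$ span a dense subspace of
$L^1(0,\infty)$.

\begin{Lemma}\label{Lmacro}
We have $\eps_j^{-1}H_j1_{[0,\xi_j]}\to0$ weakly-$*$ in $L^\infty(0,\infty)$. If $N\geq3$,
then $\ell_j\to0$ and $\eps_j=o(\ell_j^{1/2})$.
\end{Lemma}

\begin{proof}
The sequence is bounded by (B3). In Case B its supports shrink to the point $\xi_*$. In
Case A let $H_\infty$ be a weak-$*$ limit point, so that $|H_\infty(s)|\leq s^{q+1}$.

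Fix $\mu\in(0,1)$, and let $v_j$ and $w_j$ be ground states of $g_j$ and $g_{0j}$ with
frequency $\mu$. Since $K(v_j)=K(w_j)$, \eqref{min} gives $P_{g_{0j}}(v_j)\geq0$ and
$P_{g_j}(w_j)\geq0$. This means that
\[ \intRN H_j(w_j)\,dx\leq0\leq\intRN H_j(v_j)\,dx . \]
Both $v_j$ and $w_j$ converge to $Q_\mu$, whose height is less than $\xi_*$. For either
sequence the densities $s^{q+1}|V_j'(s)|$ converge almost everywhere and their integrals
converge. So they converge in $L^1$. We conclude that $\intRN H_\infty(Q_\mu)\,dx=0$ for all
$\mu\in(0,1)$.

Let $\mathsf k(t)\,dt$ be the image of $(Q/Q(0))^{q+1}dx$ under $t=\log(Q(0)/Q)$, and put
$\gamma(t)=e^{(q+1)t}H_\infty(Q(0)e^{-t})\in L^\infty(0,\infty)$. We have shown that
$\int_0^\infty\gamma(t+\tau)\mathsf k(t)\,dt=0$ for all $\tau>0$. The function $\mathsf k$ is
positive, and its Laplace transform is $\intRN(Q/Q(0))^{q+1+z}dx$. By Theorem \ref{T3} (ii)
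and Nyman's theorem, $\gamma=0$.

For $N\geq3$, (B4) gives equicontinuity, so $\max_{[0,\xi_j]}|H_j|=o(\eps_j)$. The lower bound
in (B4) then gives $\ell_j\to0$. Together with (B2) it also gives $\eps_j\ell_j^{1/2}=o(\ell_j)$.
\end{proof}

From now on we omit the index $j$ from $g_j$, $g_{0j}$, $h_j$, $H_j$, $\xi_j$, $\eps_j$ and
$\ell_j$. The symbol $o(\cdot)$ refers to $j\to\infty$.

\section{Proof of Theorem \ref{T2}: Case $N=2$}\label{S5}

Let $u=u_j$ and $J(r)=\int_0^rh(u(t))\,t\,dt$.

\Step{1}{There is $r_0>0$ such that, for $0\leq r\leq r_0$,
\begin{equation}\label{J}
 |J(r)|\leq C\eps,\qquad |y_*J(r)-H(\xi)+H(u(r))|\leq(Cr+o(1))\eps .
\end{equation}}
By \eqref{y}, $y=y_1+J/r^2$, where $y_1(r)=\int_0^1(g_0(u(tr))-u(tr))\,t\,dt$. The function
$y_1$ is Lipschitz uniformly in $j$, and $y_1(0)\to y_*$. Since $-\frac d{dr}H(u)=J'y$,
\[ H(\xi)-H(u(r))=J(r)y_1(r)-\int_0^rJy_1'\,dt+\frac{J(r)^2}{2r^2}+\int_0^r\frac{J^2}{t^3}\,dt . \]
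Let $X=\max_{[0,r_0]}|J|$. By (B2), $|J(t)|\leq\min\{\delta t^2,X\}$ with $\delta=o(1)$.
Splitting the last integral at $t^2=X/\delta$, we see that the last two terms add up to at
most $2\delta X$. Therefore
\[ |y_*J(r)-H(\xi)+H(u(r))|\leq(Cr+o(1))X . \]
For small $r_0$, (B3) gives $X\leq C\eps$, and \eqref{J} follows.

\Step{2}{For $\varphi\in H^2_r(\R^2)$, the integral $I(\varphi)=\int_0^\infty h(u)\varphi\,r\,dr$
satisfies $|I(\varphi)|\leq C\eps\|\varphi\|_{H^2}$. For fixed $\varphi$,
\begin{equation}\label{I}
 I(\varphi)=y_*^{-1}H(\xi)\varphi(0)+o(\eps).
\end{equation}}
By Lemma \ref{Lmacro} and the change of variable $s=u(r)$, we have $\eps^{-1}H(u)\to0$
weakly-$*$ in $L^\infty(0,\infty)$.

Suppose first that $\varphi$ vanishes in a ball $B_{r_1}$. Then
$I(\varphi)=-\int H(u)(r\varphi/u')'\,dr$. For $r\geq r_1$ we have $u+|u''|\leq C|u'|$, so
\[ |H(u)(r\varphi/u')'|\leq C\eps\,u^q(|\varphi|+|\varphi'|)\,r , \]
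where $C$ depends on $r_1$. This gives the bound on $I(\varphi)$. Since $u\to U$ in
$C^2_{\rm loc}$ with uniform exponential decay, it also gives $I(\varphi)=o(\eps)$.

Suppose next that $\varphi$ is supported in $B_{2r_1}$, where $2r_1\leq r_0$. Then
$I(\varphi)=-\int J\varphi'\,dr$. From $r\varphi'=\int_0^r\Delta\varphi\,t\,dt$ we get
$|\varphi'|\leq C\|\Delta\varphi\|_2$. So \eqref{J} gives the bound on $I(\varphi)$, and also
\[ |I(\varphi)-y_*^{-1}H(\xi)\varphi(0)|\leq Cr_1\eps\int_0^\infty|\varphi'|\,dr+o(\eps). \]
We split a general $\varphi$ with a cut-off at scale $r_1$. The choice $r_1=r_0/2$ gives the
bound. Letting $r_1\to0$ after $j\to\infty$ gives \eqref{I}.

\Step{3}{Conclusion.}
The difference $w=u_j-\omega_j$ solves $\calL w=h(u)+bw$ with $\|b\|_\infty=o(1)$. Testing
with $\calL^{-1}w$ and using Step 2, we find $\|w\|_2\leq C\eps$. The masses are equal, so
$\int w(u_j+\omega_j)\,dx=0$, and hence $\int wU\,dx=o(\eps)$. Testing with $\phi$ and using
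\eqref{I}, we obtain
\[ o(\eps)=\int_{\R^2}w\,\calL\phi\,dx=2\pi y_*^{-1}H(\xi)\phi(0)+o(\eps). \]
But $\phi(0)\neq0$ by Lemma \ref{Lphi}, and $|H(\xi)|=\eps\xi^{q+1}$ by (B3). This is a
contradiction. \qed

\section{Proof of Theorem \ref{T2}: Case $N\geq3$}\label{S6}

\subsection{Truncated nonlinearities and the condition at infinity}

We call $\tilde g=g_0+\chi h$ \emph{admissible} if $\chi:[0,\infty)\to[0,1]$ is continuous
and non-increasing, and either $\chi\equiv1$ or $\chi=0$ on $[\xi+\ell,\infty)$. Fix $R\geq1$.
In this section we consider ground states of admissible nonlinearities with
\[ |\mu-1|\leq R\ell . \]
By (B1), (B2) and Lemma \ref{Lcomp}, they all converge to $U$ as $j\to\infty$.

All statements below hold for $j$ large, depending on $R$. \emph{The constants $C$ do not
depend on $R$.} The estimates, including the terms $o(\cdot)$, are uniform in $\chi$, in $\mu$,
in the ground state and in the scale $D$ used below. To prove such uniformity we may take
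arbitrary sequences of these data and pass to subsequences.

Let $s_1\in(0,\xi_*/2)$ be a small number, fixed in Lemma \ref{Ltail}, and let $d=\xi_*/10$.
For a ground state of height $c$ and for $s_1\leq s<c$, the convergence to $U$ and \eqref{Z} give
\begin{equation}\label{basic}
 C^{-1}\leq y\leq C,\qquad \frac{d\rho}{ds}=-\frac1y,\qquad
 C^{-1}\leq\frac\rho{c-s}\leq C,\qquad \Big|\frac{dy}{ds}\Big|\leq\frac C\rho .
\end{equation}

For $(c,\mu)$ near $(\xi_*,1)$, let $Z^0(s;c,\mu)$ and $Z_*(s;c,\mu)$ be the trajectories of the
regular radial solutions with $u(0)=c$ for $g_0$ and $g_*$ respectively. These solutions are
smooth functions of $(\rho,c,\mu)$ with $\partial_\rho u<0$ as long as $u\geq s_1$. Hence $Z^0$
and $Z_*$ are smooth on $\{s_1\leq s\leq c\}$, and $Z^0\to Z_*$ with all derivatives.
For $\alpha,\nu\in\R$ put
\[ W_{\alpha,\nu}(s)=(\alpha\partial_c+\nu\partial_\mu)Z_*(s;\xi_*,1). \]
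Since $Z_*(c;c,\mu)=0$, we have $W_{\alpha,\nu}(\xi_*)=\alpha e_*$, where $e_*=(1/y_*,y_*)$.

\begin{Lemma}\label{Ltail}
Let $s_1$ be small. For each admissible $\tilde g$ there is a smooth function $\calT(Z,\mu)$,
defined in a fixed neighborhood of the point $(Z_*(s_1;\xi_*,1),1)$ and depending only on
$\tilde g|_{[0,s_1]}$, with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item Ground states satisfy $\calT(Z(s_1),\mu)=0$, and $\calT$ converges with all derivatives
to a function $\calT_*$.
\item If the differential of $\calT_*$ at that point annihilates $(W_{\alpha,\nu}(s_1),\nu)$,
then $\alpha=\nu\phi(0)$.
\item For ground states and $s\leq s_1$, $V(s)$ and $sV'(s)$ are given by smooth functions of
$(\rho(s_1),\mu)$, whose derivatives of order at most $N$ are bounded by $C(1+|\log s|)^N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $s\leq s_1$ put $t=\log(s_1/s)$ and $\eta=-u'/u$, and let $u(r_1)=s_1$. Then
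\eqref{energy} reads
\begin{equation}\label{tail}
 \eta(t)=\Big(\mu-\frac{2\widetilde G(s)}{s^2}
 +2(N-1)\int_t^\infty e^{-2(t'-t)}\frac{\eta(t')}{r(t')}\,dt'\Big)^{1/2},\qquad
 r(t)=r_1+\int_0^t\frac{dt'}{\eta(t')} .
\end{equation}
Take $s_1$ so small that $|\tilde g(s)|\leq s/10$ on $[0,s_1]$. We allow complex parameters
with $|\mu-1|<\frac1{10}$ and $\re r_1>r_0$, and consider complex continuous $\eta$ with
$\|\eta-1\|_\infty\leq\frac14$. Then $|r(t)|\geq r_0+\frac45t$, and $\eta\mapsto1/r$ has
Lipschitz constant at most $C/r_0$ in $L^\infty$. For $r_0=r_0(N)$ large, \eqref{tail} is
therefore a contraction of this ball. Its fixed point $\eta(t;r_1,\mu)$ is holomorphic in
$(r_1,\mu)$, and Lipschitz with respect to $\widetilde G/s^2$ in the uniform norm.

We decrease $s_1$ so that $U(r_0+1)>s_1$. The function $\eta$ of a ground state then lies in
the ball. Indeed, $\eta^2\geq\frac45$ by \eqref{energy}. If $\eta\geq\frac54$ at some
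$r\geq r_1$, the equation $\frac{d\eta}{dr}=\eta^2-\frac{N-1}r\eta+\frac{\tilde g(u)}u-\mu$
would make $\eta$ blow up. We set
\[ \calT(\rho,\kappa,\mu)=2\kappa-s_1^2\,\eta(0;\sqrt{2\rho},\mu)^2 , \]
and define $\calT_*$ in the same way from $g_*$. Since $V=|B_1|r^N$ and
$sV'=-N|B_1|r^{N-1}/\eta$, Cauchy's estimates give (i) and (iii).

For (ii), let $v$ be the derivative of the regular solution for $g_*$ with respect to
$(c,\mu)$ in the direction $(\alpha,\nu)$. Then $\calL v=-\nu U$ and $v(0)=\alpha$. By
hypothesis, the variation of the data at level $s_1$ is tangent to the graph $\{\calT_*=0\}$.
Real fixed points of \eqref{tail} give solutions of the radial equation. So for $r>r_1$, $v$ is
also the derivative of a family of such solutions. Thus $v=-U'\dot r$, where the variation
$\dot r$ of $r(t)$ is $O(1+t)$. Hence $v\in L^2$, and $v=\nu\phi$.
\end{proof}

\subsection{Estimates for the linearized flow}

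In this subsection $R\ell\leq D\leq d$ and $\sigma=\xi-D$. For $s\in[s_1,\sigma]$ we write
$L=\xi-s\geq D$. We put $\bar y=(g_0(\xi)-\xi)/N$, so that $\bar y\to y_*$.

\begin{Lemma}\label{Lcone}
A ground state whose height satisfies $|c-\xi|\leq D/2$ obeys
\[ |y-\bar y|\leq CL+o(1)(D/L)^{1/2}\qquad\text{for }s\in[s_1,\sigma]. \]
\end{Lemma}

\begin{proof}
By \eqref{basic}, $r^2$ is comparable to $L$. By \eqref{y},
\[ y=\bar y+O(L)+r^{-N}\int_0^r(\chi h)(u(t))\,t^{N-1}dt . \]
By (B2), the part of the integral where $u\geq\sigma$ is $o(D^n)$. The remaining part equals
$\int_s^\sigma\chi h\,\Theta\,ds'$, where $\Theta=r^{N-2}/y$. By \eqref{basic},
\[ |\Theta(s')|\leq C(\xi-s')^{n-1},\qquad|\Theta'(s')|\leq C(\xi-s')^{n-2}. \]
By (B4) and the second mean value theorem, $|\int_{s'}^\sigma\chi h|\leq C\eps(\xi-s')^{1/2}$.
An integration by parts bounds the remaining part by $C\eps L^{n-1/2}$. Finally
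$\eps=o(D^{1/2})$ by Lemma \ref{Lmacro}.
\end{proof}

\begin{Lemma}\label{Llin}
Let $Z_1$ and $Z_2$ be the trajectories of two ground states as in Lemma \ref{Lcone}, possibly
equal, and let $\mathbb A(s)=\int_0^1\calX'(tZ_1+(1-t)Z_2)\,dt$. Let
$W'=\mathbb AW+\mathsf F$ on $[s_1,\sigma]$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For $s_1\leq s\leq s'\leq\sigma$ we have
$|W(s)|\leq C\big(|W(s')|+\int_s^{s'}|\mathsf F|\big)$.
\item Suppose that $\mathsf F=(0,\nu_js)$ with $\nu_j\to\nu$, that $\sigma\to\sigma_*$, and that
$W(\sigma)\to W_{\alpha,\nu}(\sigma_*)$. Then $W(s_1)\to W_{\alpha,\nu}(s_1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $A=\calX'(1,\bar y^2)$. By homogeneity, $\calX'(\rho(1,y^2))=\rho^{-1}\calX'(1,y^2)$. So
Lemma \ref{Lcone} gives
\[ \mathbb A=\lambda(s)A+\Xi(s),\qquad\lambda\geq0,\qquad\int_s^\sigma|\Xi|\leq CL+o(1). \]
The matrix $A$ annihilates $(1/\bar y,\bar y)$, and its trace is $\frac{N-2}{2\bar y}>0$.
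Hence the propagators $\exp(-A\int_s^{s'}\lambda)$, $s\leq s'$, are uniformly bounded and fix
$(1/\bar y,\bar y)$. Variation of constants and Gronwall's inequality give (i).

On compact subsets of $[s_1,\xi_*)$ the coefficients converge to those of the system solved by
$W_{\alpha,\nu}$. This gives (ii) when $\sigma_*<\xi_*$. If $\sigma_*=\xi_*$, then
$W(\sigma)\to\alpha e_*$. For fixed small $\delta>0$, variation of constants gives
$|W(\xi_*-\delta)-\alpha e_*|\leq C\delta+o(1)$. The smooth function $W_{\alpha,\nu}$ obeys the
same bound. Applying (i) to the difference on $[s_1,\xi_*-\delta]$, we get
$\limsup|W(s_1)-W_{\alpha,\nu}(s_1)|\leq C\delta$. We let $\delta\to0$.
\end{proof}

\subsection{Dependence of the ground states on the frequency}

\begin{Lemma}\label{Lheight}
Let $R\ell\leq D\leq d$, and assume that $\chi=1$ on $[0,\xi-4D]$ or that $D\geq d/2$. Then the
height of any ground state of $g_0+\chi h$ satisfies
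\[ c=\xi+\phi(0)(\mu-1)+o(D). \]
\end{Lemma}

\begin{proof}
If $D$ stays away from $0$, this follows from $c-\xi\to0$ and $\mu\to1$. So let $D\to0$. Put
$D'=4D+2|c-\xi|\to0$ and $\sigma=\xi-D'$. We may assume that $(c-\xi)/D'\to\alpha$ and
$(\mu-1)/D'\to\nu$.

Let $Z_1$ be the trajectory of our ground state and $Z_2$ that of $u_j$, and put
$W=(Z_1-Z_2)/D'$. Above the level $\sigma$ both solutions have $y=y_*+o(1)$. Therefore
\[ Z_1(\sigma)=(c-\sigma)(e_*+o(1)),\qquad Z_2(\sigma)=(\xi-\sigma)(e_*+o(1)), \]
and $W(\sigma)\to\alpha e_*$. Below $\sigma$ the two nonlinearities agree, so
$W'=\mathbb AW+(0,\frac{\mu-1}{D'}s)$. Lemma \ref{Llin}, with $D'$ in place of $D$, gives
$W(s_1)\to W_{\alpha,\nu}(s_1)$.

Both ground states satisfy the same equation $\calT=0$. By Lemma \ref{Ltail},
$\alpha=\nu\phi(0)$. Thus $c-\xi=\phi(0)(\mu-1)+o(D')$. Since $|\mu-1|\leq D$, this implies
$D'\leq CD$, and the lemma follows.
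\end{proof}

Let $\vartheta=\min\{\frac14,|\phi(0)|\}$ and
$\mathcal J=\{\mu\mid|\phi(0)(\mu-1)|<\vartheta R\ell\}$.

\begin{Lemma}\label{Lsmooth}
In addition to the hypotheses of Lemma \ref{Lheight}, assume that $\chi=0$ on $[\xi-D,\infty)$.
Then for $\mu\in\mathcal J$ the ground state is unique, its trajectory is smooth in $\mu$, and
\[ |\partial_\mu^iZ(s)|\leq CD^{1-i}\qquad\text{for }1\leq i\leq N,\ s\in[s_1,\xi-D]. \]
\end{Lemma}

\begin{proof}
Put $\sigma=\xi-D$. By Lemma \ref{Lheight}, all heights satisfy $|c-\xi|\leq D/2$. Since
$\tilde g=g_0$ above $\sigma$, a ground state has $Z(\sigma)=Z^0(\sigma;c,\mu)$. So it is
determined by $(c,\mu)$.

Suppose that two ground states with the same $\mu$ have heights $c_1\neq c_2$. Then
Lemma \ref{Llin} (ii) applies to $(Z_1-Z_2)/(c_1-c_2)$ with $(\alpha,\nu)=(1,0)$. This
contradicts Lemma \ref{Ltail} (ii). So the ground state is unique, and its height $c(\mu)$ is
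continuous by Lemma \ref{Lcomp}.

Let $Z(s;c,\mu)$ solve \eqref{Z} for $\tilde g$, with value $Z^0(\sigma;c,\mu)$ at $s=\sigma$.
Put $\calN(c,\mu)=\calT(Z(s_1;c,\mu),\mu)$. These functions are smooth in $(c,\mu)$ near the
points $(c(\mu),\mu)$, and we estimate their derivatives at these points. We claim that
\begin{equation}\label{jets}
 |\partial_{c,\mu}^\beta Z(s)|\leq CD^{1-|\beta|}\qquad
 \text{for }1\leq|\beta|\leq N,\ s\in[s_1,\sigma].
\end{equation}
The values at $s=\sigma$ are bounded. For $|\beta|=1$ the claim is Lemma \ref{Llin} (i). For
$|\beta|\geq2$, $\partial^\beta Z$ solves the same linear system, with a forcing that is a sum
of terms
\[ \calX^{(m)}(Z)(\partial^{\beta_1}Z,\dots,\partial^{\beta_m}Z),\qquad
 m\geq2,\quad\beta_1+\dots+\beta_m=\beta . \]
By homogeneity and induction these terms are $O(L^{-m}D^{m-|\beta|})$. Their integrals over
$L\geq D$ are $O(D^{1-|\beta|})$, so \eqref{jets} follows from Lemma \ref{Llin} (i).

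Consequently $|\partial^\beta\calN|\leq CD^{1-|\beta|}$. By Lemmas \ref{Llin} (ii) and
\ref{Ltail} (ii), $\partial_c\calN$ converges to a fixed nonzero number. Since
$\calN(c(\mu),\mu)=0$, the implicit function theorem shows that $c(\mu)$ is smooth, with
$|c^{(i)}(\mu)|\leq CD^{1-i}$. The chain rule and \eqref{jets} complete the proof.
\end{proof}

\subsection{Dyadic decomposition and conclusion}

Fix a smooth non-increasing function $\psi$ with $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on
$[2,\infty)$. Let $D_i=2^iR\ell$ for $0\leq i\leq i_*$, where $d/2<D_{i_*}\leq d$. Define
\[ \chi_{-1}(s)=\psi\Big(1+\frac{s-\xi}\ell\Big),\qquad
 \chi_i(s)=1-\psi\Big(\frac{\xi-s}{D_i}\Big)\quad(0\leq i\leq i_*),\qquad\chi_{i_*+1}=0 . \]
Let $A_i(\mu)$ be the least energy level of $g_0+\chi_ih$, so that $A_{i_*+1}=a_{g_0}$.

\Step{1}{Let $V_{i,t,\mu}$ be the distribution function of any ground state of
$g_0+(t\chi_i+(1-t)\chi_{i+1})h$. Then, for $-1\leq i\leq i_*$,
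\begin{equation}\label{layer}
 A_{i+1}(\mu)-A_i(\mu)=\int_0^1\!\!\int_0^\infty(\chi_i-\chi_{i+1})\,h\,V_{i,t,\mu}\,ds\,dt .
\end{equation}}
Let $G_t$ be the primitive of this nonlinearity and $a(t)$ its least energy level. By
\eqref{min} and dilation,
\[ (Na(t))^{-\frac2{N-2}}=\max_{v\in E\setminus\{0\}}
 \frac{2^*\big(\intRN G_t(v)\,dx-\mu\calM(v)\big)}{K(v)^{2^*/2}} , \]
and every ground state $u_t$ is a maximizer. The right-hand side is a finite maximum of affine
functions of $t$. So it is convex and absolutely continuous on $[0,1]$. Where it is
differentiable, its derivative is the slope of any maximizing affine function. This gives
$a'(t)=-\intRN(G_1-G_0)(u_t)\,dx$ for almost every $t$, and \eqref{layer} follows.

\Step{2}{$|\partial_\mu^N(a_{g_0}-A_0)|\leq C\eps(R\ell)^{n+\frac12-N}$ in $\mathcal J$.}
For $0\leq i\leq i_*$, Lemma \ref{Lsmooth} applies with $D=D_i$ to the nonlinearities in
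\eqref{layer}. The quantities $V$ and $\partial_sV$ are smooth functions of $Z$, homogeneous of
degrees $n$ and $n-1$. For $i<i_*$ the function $\chi_i-\chi_{i+1}$ is supported in
$[\xi-4D_i,\xi-D_i]$, where $\rho$ and $\kappa$ are comparable to $D_i$. On this interval
\[ |\partial_\mu^NV|\leq CD_i^{n-N},\qquad|\partial_\mu^N\partial_sV|\leq CD_i^{n-1-N}. \]
Integrating by parts and using (B4), we get
\[ \Big|\partial_\mu^N\int(\chi_i-\chi_{i+1})hV\,ds\Big|
 =\Big|\int(H-H(\xi))\,\partial_s\big[(\chi_i-\chi_{i+1})\partial_\mu^NV\big]\,ds\Big|
 \leq C\eps D_i^{n+\frac12-N}. \]
For $i=i_*$ we use the primitive $H$ instead of $H-H(\xi)$. Then (B3), Lemma \ref{Lsmooth} and
Lemma \ref{Ltail} (iii) give the bound $C\eps$. Since $n+\frac12-N<0$, summing over $i$ proves
Step 2.

\Step{3}{The innermost layer.}
By (B4), along a subsequence which does not depend on $R$,
\[ \frac{H(\xi)-H(\xi-\ell x)}{\eps\ell^{1/2}}\to\widehat H(x)\quad
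 \text{locally uniformly in }[0,\infty), \]
where $|\widehat H(x)|\leq Cx^{1/2}$ and $\widehat H(1)\neq0$. For $0<\tau<\vartheta R$ put
$\mu(\tau)=1-\tau\ell/\phi(0)\in\mathcal J$. The limits below are locally uniform in $\tau$.

We apply Lemma \ref{Lheight} with $D=R\ell$, both to $\chi\equiv1$ and to the convex combinations
of $\chi_{-1}$ and $\chi_0$. All the corresponding ground states with frequency $\mu(\tau)$ have
height $\xi-\tau\ell+o(\ell)<\xi$. In particular the ground states of $g$ and of
$g_0+\chi_{-1}h$ solve both equations. With (B1) this gives
\[ A_{-1}(\mu(\tau))=a_g(\mu(\tau))=a_{g_0}(\mu(\tau)). \]
At levels within $O(\ell)$ of $\xi$ we have $d\rho/ds=-1/y_*+o(1)$. Since $n>1$, it follows that
\[ \ell^{-n}V_{-1,t,\mu(\tau)}(\xi-\ell x)\to c_*(x-\tau)_+^n\quad\text{in }C^1([0,2R]),
 \qquad c_*=|B_1|(2/y_*)^n . \]
Integrating by parts in \eqref{layer} with $i=-1$, we obtain
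\[ \frac{(a_{g_0}-A_0)(\mu(\tau))}{c_*\eps\ell^{n+1/2}}\to
 \Lambda(\tau):=\int_0^\infty\widehat H(x)\,\partial_x\big[\psi(x/R)(x-\tau)_+^n\big]\,dx . \]
This formula defines $\Lambda$ for all $\tau>0$, and $\Lambda=0$ for $\tau\geq2R$. By the bound
on $\widehat H$ and by Step 2,
\begin{equation}\label{Lam}
 |\Lambda|\leq CR^{n+\frac12}\ \text{ in }(0,\infty),\qquad
 |\Lambda^{(N)}|\leq CR^{n+\frac12-N}\ \text{ in }(0,\vartheta R),
\end{equation}
the derivative being taken in the sense of distributions.

\Step{4}{Conclusion.}
We invert the Abel transform. Set
\[ \Omega(\tau)=\int_0^\infty z^{n-2}\Lambda(\tau+z)\,dz
 =c_N\int_0^\infty\widehat H(x)\,\partial_x\big[\psi(x/R)(x-\tau)_+^{N-1}\big]\,dx , \]
where $c_N=\int_0^1z^{n-2}(1-z)^n\,dz$. The second expression shows that
$\Omega^{(N)}=\pm(N-1)!\,c_N\widehat H'$ as distributions in $(0,R)$.

In the first expression we split the kernel $z^{n-2}$ with the cut-off $\psi(4z/(\vartheta R))$.
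In the part supported in $z\leq\vartheta R/2$ we let the $N$ derivatives fall on $\Lambda$. In the
other part we let them fall on the kernel, which is smooth. By \eqref{Lam}, both contributions
are bounded in $(0,\vartheta R/2)$ by $CR^{n-1}R^{n+\frac12-N}=CR^{-1/2}$. Therefore
\[ |\widehat H'|\leq CR^{-1/2}\qquad\text{in }(0,\vartheta R/2). \]
Neither $C$ nor $\widehat H$ depends on $R$. Letting $R\to\infty$ gives
$\widehat H(1)=\widehat H(0)=0$, a contradiction. The proof of Theorem \ref{T2} is complete. \qed

\section{Proofs of Theorem \ref{T1} and Corollary \ref{C1}}\label{S7}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $g_0(s)=s^p$. It satisfies (R1)--(R3), with $\omega_\mu(0)=\mu^{N/4}Q(0)$ and
$a_{g_0}(\mu)=m_1\mu$. The first assertion follows from Remark \ref{R1} (i) and
Theorem \ref{T2} (ii).

Under \eqref{crit}, condition (G) holds with $q=p$, and $\mu^*(g)=\infty$. If $\ub=\ob=0$, then
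$a_g(\mu)=m_1\mu$ for all $\mu>0$ by \eqref{bb}. Theorem \ref{T2} (ii) gives $g(s)=s^p$ for all
$s\geq0$. The converse is \cite[Lemma 4.4]{CGIT}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
(i) Suppose that all ground states have mass at least $m_1$, or that all have mass at most
$m_1$. By Lemma \ref{Lmass} (ii), $a_g(\mu)-m_1\mu$ is monotone. By \eqref{bb} it vanishes
identically. Theorem \ref{T2} (ii) then gives $g(s)\equiv s^p$, contrary to the assumption.

(ii) By Theorem \ref{T1}, $\ub<0$ or $\ob>0$. It is proved in \cite[Sections 7 and 8]{CGIT} that
each of these two values, when it is not zero, is the energy of a positive solution with mass
$m_1$.
\end{proof}

\end{document}
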